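# Jet scaling for new physics searches at the LHC

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inclusive searches for new physics extrapolate QCD backgrounds in the number of jets, assuming staircase or Poisson scaling. These patterns have been derived only in opposite limits of the jet cuts. We derive a dispersion relation for the jet generating function at double-logarithmic accuracy. It holds to all orders, for any cuts, with a running coupling, and for Durham as well as generalized $k_T$ jets. It confines each ratio of successive jet rates to an optimal band, fixed by the previous ratio and the color charge of the hard process. We prove that the ratios fall monotonically to a constant, determine this constant, and show how it is approached.

---

A search which makes few assumptions about the signal needs a good understanding of its background. The inclusive jet search described in Refs. [1,2] relies on staircase scaling [3],

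$$R_n\equiv\frac{\sigma_{n+1}}{\sigma_n}=\text{const},\tag{1}$$

where $\sigma_n$ is the exclusive rate for $n$ jets in addition to the hard process. There, Eq. (1) is an empirical law supported by simulation. The aim of this paper is to replace it with a statement derived from QCD.

Later work has gone part of the way. Ref. [4] obtains Poisson scaling, $R_n\propto1/(n+1)$, for a large emission probability. In an approximation for small emission probability it obtains Eq. (1) for a gluon cascade, with the constant $1-\Delta_g$, where $\Delta_g$ is the gluon Sudakov factor. Generalized $k_T$ jets are treated in Refs. [5,6]. The latter adds a correction of order $1/n$ and leaves the region between the two limits open. Ref. [7] computes the lowest-order ratios for up to 80 gluons, finds simple numerical patterns, and asks for their derivation. ATLAS interpolates between the two limits with a three-parameter fit of the form $c_0+c_1/(n+c_2)$ [8].

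We solve the problem for all cuts and all $n$, at double-logarithmic accuracy. The hard process, with parton color charges $C_i$, enters through

$$k=\frac{2}{C_A}\sum_iC_i .$$

For $k\ge1$, which excludes only an isolated quark jet, we prove

$$\boxed{\;\frac{n}{n+1}\;\le\;\frac{R_n}{R_{n-1}}\;\le\;\frac{n}{n+1}\,\frac{n+k}{n+k-1}\;}\qquad\text{for all }n\ge1 .\tag{2}$$

Neither side can be improved for any $n$ or $k$. The left side is Poisson scaling. The right side is below one for $k>1$, so an exact staircase never occurs. It emerges asymptotically,

$$R_n=R\left[1+\frac{k-1}{n+1-M}+o(n^{-2})\right].\tag{3}$$

The constants $R$ and $M/k$ depend on the cuts and the coupling, but not on the hard partons. Equation (3) is the ATLAS form, with $c_1/c_0$ fixed by color. We also find that $R$ is always smaller than $1-\Delta_g$.

After defining the cascade in Sec. 1 we derive the dispersion relation in Sec. 2. It leads to Eq. (2) in Sec. 3, to Eq. (3) in Sec. 4, and to the value of $R$ in Sec. 5. Section 6 returns to the searches.

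## 1 Framework: coherent cascade

We use the standard generating functions for jet rates [4,5,9]. Let $\kappa$ and $\lambda$ be the logarithms of a gluon's energy and squared angle. This gluon independently emits softer gluons at smaller angles, with density $a=C_A\alpha_s(k_T)/\pi$ and $\ln k_T^2=2\kappa'+\lambda'+\text{const}$. They are resolved as jets in the region

$$D(\kappa,\lambda)=\{0\le\lambda'\le\lambda,\;\;-\beta\lambda'\le\kappa'\le\kappa\}.$$

The hard partons sit at $(K,L)$, and $D(K,L)$ has positive area.

- For the $k_T$, Cambridge/Aachen and anti-$k_T$ algorithms with jet radius $\theta_0$ we have $\beta=0$, $K=\ln(E/E_{\min})$ and $L=\ln(\theta_{\max}^2/\theta_0^2)$.
- For the Durham algorithm we have $\beta=1/2$, $K=0$ and $L=\ln(Q^2/Q_0^2)$.

The probability generating function for the number of jets from a gluon obeys

$$\Phi=u\,e^{\chi-S},\qquad \chi(\kappa,\lambda;u)=\int_{D(\kappa,\lambda)}a\,\Phi,\qquad S(\kappa,\lambda)=\int_{D(\kappa,\lambda)}a .\tag{4}$$

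At fixed coupling and $\beta=0$ this is Eq. (4.14) of Ref. [5]. For $\beta=1/2$ it is the double-logarithmic part of Eq. (2.9) of Ref. [4]. We have $\Delta_g=e^{-S}$ and $\chi=\sum_{n\ge1}\chi_nu^n$, with $\chi_n\ge0$ and $\chi|_{u=1}=S$.

Each hard parton radiates in proportion to its color charge, so

$$G(u)\equiv\sum_{n\ge0}\frac{\sigma_n}{\sigma_0}\,u^n=\exp\left[\frac k2\,\chi(K,L;u)\right].\tag{5}$$

A $q\bar q$ pair has $k=16/9$ and a gluon jet has $k=2$. For Durham-type jets at a hadron collider the incoming partons count as well [4], so $gg\to gg$ has $k=8$. Beam radiation for anti-$k_T$ jets is added in Sec. 6.

We assume that $a$ is smooth and positive on $D(K,L)$, and that

$$\gamma\equiv a-\partial_\kappa\partial_\lambda\ln a\ge0 .\tag{6}$$

This is automatic at fixed coupling. For one-loop running, $\alpha_s=\pi/[b_0\ln(k_T^2/\Lambda^2)]$ with $b_0=(11C_A-2n_f)/12$, it reads $\alpha_s\le\pi C_A/(2b_0^2)$. With five flavors the limit is $1.28$, so Eq. (6) holds for every perturbative jet cut.

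In what follows $f\preceq g$ means that the inequality holds for each coefficient of two power series in $u$. The letter $c$ stands for positive constants which depend only on the cuts and the coupling.

## 2 Framework: dispersion relation

For asymptotically large logarithms the leading singularity of $\Phi$ is known to be a double pole, as for a negative binomial distribution of index two [10]. The analytic structure in this limit is worked out in Ref. [11]. We need a statement at finite cuts, and we need it to come with a sign.

**Dispersion relation.** *There exist $R\in(0,1)$ and a finite measure $\omega\ge0$ on $[0,R]$ such that*

$$\chi(K,L;u)=-2\ln(1-Ru)+\int_0^R\frac{u}{1-su}\,d\omega(s).\tag{7}$$

The jet multiplicity is therefore the sum of a negative binomial variable of index $k$ and an independent remainder. Distributions with such a spectral representation are the discrete version of a class studied by Bondesson [12]. We prove Eq. (7) in three steps.

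**Riccati equation.** Differentiating Eq. (4) gives a Liouville equation with a variable coefficient, $\partial_\kappa\partial_\lambda\chi=u\,a\,e^{\chi-S}$. We adapt the classical reduction of the Liouville equation to a Riccati equation. Define

$$w=\frac12\partial_\lambda\chi=\frac12\int_{-\beta\lambda}^{\kappa}d\kappa'\,a\,\Phi,\qquad b=\partial_\lambda(\ln a-S).$$

The coefficients $w_n$ of $w$ are non-negative, increase with $\kappa$, and are bounded uniformly in $n$.

From Eq. (4) we have $\partial_\lambda(a\Phi)=(b+2w)\,a\Phi=2(b+2w)\,\partial_\kappa w$. We integrate this over $\kappa'$, using $\partial_\kappa b=-\gamma$ and the boundary values $w=0$, $\Phi=u$ at $\kappa'=-\beta\lambda$. The result is

$$\partial_\lambda w=w^2+b\,w+q,\qquad q=\frac\beta2\,a(-\beta\lambda,\lambda)\,u+\int_{-\beta\lambda}^{\kappa}d\kappa'\,\gamma\,w .\tag{8}$$

For $\kappa\ge0$ the evolution starts at $\lambda=0$ from a non-negative multiple of $u$. For $\kappa<0$ it starts from zero at $\lambda=-\kappa/\beta$. Equation (6) and the monotonicity in $\kappa$ give

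$$0\preceq q\preceq c\,(w+u).\tag{9}$$

**Positivity.** Let $\mathcal S$ be the set of formal series $f=\sum_{n\ge1}f_nu^n$ with $f_n=\int_0^\infty s^{n-1}d\mu$ for some measure $\mu\ge0$. It contains $u$. By Stieltjes' theorem, $f\in\mathcal S$ exactly when the Hankel matrices $(f_{i+j+1})_{i,j\ge0}$ and $(f_{i+j+2})_{i,j\ge0}$ are positive semidefinite. So $\mathcal S$ is closed under sums and integrals with positive weights, and under coefficientwise limits.

It is also closed under $f\mapsto f/(1-hf)$ for $h>0$. By taking limits it suffices to check this for $\mu$ of compact support. Let $T$ be multiplication by $s$ on $L^2(\mu)$. Then $f=\langle1|(1/u-T)^{-1}|1\rangle$, and the resolvent identity gives

$$\frac f{1-hf}=\Big\langle1\Big|\big(1/u-T-h|1\rangle\langle1|\big)^{-1}\Big|1\Big\rangle .$$

The operator $T+h|1\rangle\langle1|$ is bounded and non-negative, so the spectral theorem provides the new measure.

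Now solve Eq. (8) in steps of size $h$ in $\lambda$,

$$w\;\longmapsto\;e^{hb}\,\frac{w}{1-hw}+h\,q[w].$$

Since $\gamma\ge0$, each step preserves $\mathcal S$. Truncated at any order in $u$, this is a consistent one-step scheme for a closed polynomial system with smooth bounded coefficients. By Gronwall's inequality its error is $O(h)$, uniformly in $\kappa$. Starting a line $\kappa<0$ at the first grid point inside the resolved region adds another error $O(h)$. Hence $w\in\mathcal S$. Because the $w_n$ are bounded, the measure is unique and supported in $[0,1]$:

$$w(\kappa,\lambda;u)=\int_0^1\frac{u}{1-su}\,d\mu_{\kappa\lambda}(s).\tag{10}$$

**Spectral edge.** Set $\kappa=K$ and write $\mu_\lambda=\mu_{K\lambda}$. Let $r(\lambda)$ be the upper end of its support, with $r(0)=0$, and let $m(\lambda)=\mu_\lambda(\{r(\lambda)\})$. We show that the edge moves no faster than $m$.

For $\lambda>0$ we have $w_1,w_2>0$ and $r=\sup_n(w_{n+1}/w_1)^{1/n}>0$. So $r$ is lower semicontinuous. It is non-decreasing because $\partial_\lambda w_n\ge-c\,w_n$. Together these make it continuous from the left.

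For $\hat w=w+u$, Eqs. (8) and (9) give $\partial_\lambda\hat w\preceq\hat w^2+c\,\hat w$. Each coefficient of $\hat w^2$ involves only lower coefficients of $\hat w$. By induction on the order in $u$,

$$\hat w(\lambda+\delta)\preceq\frac{e^{c\delta}\,\hat w(\lambda)}{1-\delta'\,\hat w(\lambda)},\qquad\delta'=\frac{e^{c\delta}-1}{c}.$$

The right side converges at $u=1/z$ if $z>r(\lambda)$ and

$$\delta'\left[\int\frac{d\mu_\lambda(s)}{z-s}+\frac1z\right]<1 .\tag{11}$$

In that case $r(\lambda+\delta)\le z$. At $\lambda=0$ this gives $r(\delta)=O(\delta)$.

For $\lambda>0$ choose $z=r+(m+\epsilon)\delta$ with $\epsilon>0$. By dominated convergence the left side of Eq. (11) tends to $m/(m+\epsilon)<1$ as $\delta\to0$. Therefore

$$\limsup_{\delta\downarrow0}\frac{r(\lambda+\delta)-r(\lambda)}{\delta}\le m(\lambda)\le w_1\le c .$$

Thus $r$ is continuous with a bounded upper right derivative. It is then Lipschitz, and $r'\le m$ almost everywhere.

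Put $R=r(L)$. Since $\chi=2\int_0^Lw\,d\lambda$, the spectral measure of $\chi$ is $\nu=2\int_0^L\mu_\lambda\,d\lambda$, supported in $[0,R]$. For any continuous $\varphi\ge0$,

$$\int\varphi\,d\nu\;\ge\;2\int_0^L\varphi(r(\lambda))\,r'(\lambda)\,d\lambda\;=\;2\int_0^R\varphi(s)\,ds .$$

So $d\omega=d\nu-2\,ds$ is non-negative on $[0,R]$. The term $2\,ds$ integrates to the logarithm in Eq. (7). Finally, $R<1$ because $\chi$ is finite at $u=1$. This completes the proof.

## 3 Scaling: all multiplicities

The two sides of Eq. (2) use different parts of the dispersion relation. The lower bound needs only positivity, while the upper bound needs the logarithm.

**Lower bound.** By Eq. (7), all derivatives of $\ln G$ are non-negative on $u<1/R$, and hence so are those of $G$. Bernstein's theorem then gives $G(u)=\int_0^\infty e^{ux}\,d\pi(x)$ with $\pi\ge0$, so that

$$n!\,\sigma_n=\sigma_0\int_0^\infty x^n\,d\pi(x).\tag{12}$$

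The Cauchy–Schwarz inequality yields $(n+1)R_n\ge nR_{n-1}$. This holds for every $k>0$.

**Upper bound.** We rewrite Eq. (5) as

$$G(u)=(1-Ru)^{-k}\exp\sum_{j\ge1}\ell_j(Ru)^j,\qquad\ell_j=\frac k{2R}\int_0^R\Big(\frac sR\Big)^{j-1}d\omega(s).\tag{13}$$

The $\ell_j$ are non-negative and non-increasing. We factor out the negative binomial by defining $f_n$ through

$$\sigma_n=\sigma_0\,B_nR^nf_n,\qquad B_n=\binom{n+k-1}{n}.$$

Then

$$R_n=R\;\frac{n+k}{n+1}\;\frac{f_{n+1}}{f_n},\tag{14}$$

and the upper bound in Eq. (2) follows from the next statement.

**Log-concavity.** *Let $k\ge1$, $\ell_1\ge\ell_2\ge\dots\ge0$, and*

$$\sum_nB_nf_nz^n=(1-z)^{-k}\exp\sum_j\ell_jz^j .$$

*Then $f_{n+1}\ge f_n$ and $f_n^2\ge f_{n-1}f_{n+1}$.*

For $k=1$ this is the compound Poisson case of a theorem in Ref. [13]. For constant $\ell_j$ it is Turán's inequality for Laguerre polynomials [14].

To prove it, draw $U$ from the Beta$(1,k-1)$ distribution, with $U=1$ for $k=1$. Let $X_n$ count the successes among the first $n$ of a sequence of trials which, given $U$, are independent with success probability $U$. For $k>1$ the beta integral gives $P(X_n=j)=\binom{n-j+k-2}{n-j}/B_n$. Summing, we obtain for all $k\ge1$

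$$P(X_n\ge j)=B_{n-j}/B_n\qquad(0\le j\le n).$$

Writing $\exp\sum_j\ell_jz^j=\sum_jp_jz^j$ with $p_j\ge0$, we find

$$f_n=\sum_jp_j\,P(X_n\ge j),\tag{15}$$

which is non-decreasing in $n$.

Next replace $\ell_j$ by $\tau\ell_j$ with $0\le\tau\le1$. At $\tau=0$ all $f_n$ equal one, and

$$\partial_\tau\ln f_n=A_n\equiv\sum_{j=1}^n\ell_j\,P(X_n\ge j)\,\frac{f_{n-j}}{f_n}.$$

Let $d_n=2\ln f_n-\ln f_{n-1}-\ln f_{n+1}$. Assume inductively that $d_1,\dots,d_{n-1}\ge0$ for all $\tau$. Since $d_n=0$ at $\tau=0$, it is enough to show that

$$\partial_\tau d_n=2A_n-A_{n-1}-A_{n+1}\ge0\qquad\text{whenever }d_n\le0 .\tag{16}$$

Put $\phi=f_{n-1}/f_n\le1$. Define $g_j=\phi^{-j}f_{n-j}/f_n$ for $0\le j\le n$, and $g_j=0$ for $j>n$. The induction hypothesis gives $1=g_0=g_1\ge g_2\ge\dots$. For $i=-1,0,1$ we have

$$A_{n+i}\le\sum_{j\ge1}\ell_j\phi^j\,g_{j-i}\,P(X_{n+i}\ge j).\tag{17}$$

For $i=-1,0$ this is an equality. For $i=1$ it follows from $d_n\le0$, which means $f_n/f_{n+1}\le\phi$.

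The right side of Eq. (17) is linear in each of the non-increasing sequences $\ell_j\phi^j$ and $g_j$. On the finite range which contributes, they are non-negative combinations of steps $\mathbf 1_{j\le J}$ and $\mathbf 1_{j\le H}$. Only $H\ge1$ occurs, because $g_0=g_1$. For one pair of steps the right side is the expectation of

$$Y_i=\min(X_{n+i},\,J,\,H+i).$$

It remains to show that $E(2Y_0-Y_{-1}-Y_1)\ge0$. Condition on $U$ and on $X_{n-1}=x$.

- If $x\ge H$, then $Y_i=\min(J,H+i)$ for $i=-1,0$, and $Y_1\le\min(J,H+1)$. The claim follows from the concavity of the minimum.
- If $x<H$, then $X_{n+i}\le H+i$, so $Y_i=\min(X_{n+i},J)$. The conditional expectations obey $E(Y_1-Y_0)=U\,P(X_n<J)\le U\,\mathbf 1_{x<J}=E(Y_0-Y_{-1})$.

This proves Eq. (16), and with it Eq. (2).

The ratio $f_{n+1}/f_n$ is non-increasing and at least one. Its limit is one, because $G$ converges for $u<1/R$. Equation (14) therefore gives

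$$\frac{n+1}{n+k}\,R_n\;\downarrow\;R\qquad(n\to\infty).\tag{18}$$

**Optimality.** Take generalized $k_T$ jets at fixed coupling. For $S\to0$ the rates become exactly negative binomial, as Eq. (23) below shows, and the upper bound is saturated.

For $S\to\infty$ we have $\chi_1=\int_0^S(1-e^{-x})\,dx/x\to\infty$, while $\chi_j\le\chi_1$ by Eq. (7). At fixed $n$ this gives $\sigma_n/\sigma_0=(k\chi_1/2)^n/n!\,[1+O(1/\chi_1)]$, which saturates the lower bound.

## 4 Scaling: large multiplicities

For a gluon cascade, Ref. [6] obtained the functional form of Eq. (3) with $k=2$ from a truncated expansion around small energy logarithms. To prove it in general we first show that the remainder in Eq. (7) is weak at the edge,

$$M\equiv\sum_jj\,\ell_j=\frac k2\int_0^R\frac{R\,d\omega(s)}{(R-s)^2}<\infty .\tag{19}$$

Let $1/(2R)\le u<1/R$, and let a dot denote $u\,\partial_u$. All constants below are independent of $u$. Choose $\lambda_1>0$ with $r(\lambda_1)<R$, and $\epsilon>0$ with $K-\epsilon>-\beta\lambda_1$. We work on the rectangle $[K-\epsilon,K]\times[\lambda_1,L]$.

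There $\dot w\ge w\ge uw_1\ge1/c$, so Eq. (9) gives $0\le q\le cw$ and $0\le\dot q\le c\dot w$. On the side $\lambda=\lambda_1$ the functions $w,\dot w,\chi,\dot\chi$ are bounded, since $r(\lambda_1)<R$. Dividing Eq. (8) by $w$ and integrating yields

$$\frac\chi2=\ln w-\int_{\lambda_1}^{\lambda}d\lambda'\Big(b+\frac qw\Big)+\Big[\frac\chi2-\ln w\Big]_{\lambda_1}.\tag{20}$$

In particular, $e^\chi/w^2$ is bounded above and away from zero. We need three estimates.

1. Equation (8) gives $\partial_\lambda\dot w\le(\partial_\lambda\chi+c)\,\dot w$. Hence $\dot w\le c\,e^\chi\le c\,w^2$.
2. We have $\partial_\kappa w=\frac12\,a\,u\,e^{\chi-S}\ge w^2/c$. Hence $w(\kappa,L)\le c/(K-\kappa)$ and $\chi(\kappa,L)\le c-2\ln(K-\kappa)$. Since $\chi$ increases with $\kappa$, its integral over the full $\kappa$ range is bounded. It follows that $\int_0^Lq(K,\lambda)\,d\lambda\le c+c\int\chi(\kappa,L)\,d\kappa$ is bounded too.
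3. Equation (10) gives $\dot w/w\le1/(1-Ru)$.

Applying $u\,\partial_u$ to Eq. (20) at $(K,L)$ and using $\dot q\ge0$, we obtain

$$\frac{\dot\chi}2\le\frac{\dot w}w+\int_{\lambda_1}^Ld\lambda\,\frac{q\,\dot w}{w^2}+c\;\le\;\frac1{1-Ru}+c .$$

The logarithm in Eq. (7) contributes $Ru/(1-Ru)$ to the left side and cancels the pole. So $\int u(1-su)^{-2}d\omega$ stays bounded as $u\uparrow1/R$, which is Eq. (19).

Now $f_\infty=\sum_jp_j$ is finite and $\sum_jjp_j=Mf_\infty$. For $j\le n$,

$$P(X_n\ge j)=\prod_{i=0}^{j-1}\Big(1-\frac{k-1}{n-i+k-1}\Big).$$

Thus $nP(X_n<j)$ tends to $(k-1)j$. It is bounded by $2kj$, as we see by treating $j\le n/2$ and $j>n/2$ separately. Dominated convergence in Eq. (15) gives $n\ln(f_\infty/f_n)\to(k-1)M$.

The increments $\ln(f_{n+1}/f_n)$ are non-increasing. Each therefore lies between its averages over the preceding and the following $\epsilon n$ terms. Letting $n\to\infty$ and then $\epsilon\to0$ gives

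$$n^2\ln\frac{f_{n+1}}{f_n}\to(k-1)M .$$

Inserted into Eq. (14), this proves Eq. (3). The rates themselves behave as

$$\sigma_n\sim\sigma_0\,f_\infty\,\frac{n^{k-1}}{\Gamma(k)}\,R^n .$$

The cuts fix the exponential and the color charge fixes the power. This makes precise, for radiated jets, the link between multiplicity and color charge noted in Ref. [1].

## 5 Scaling: staircase constant

Setting $u=1$ in Eq. (7) gives $S\ge-2\ln(1-R)$, or

$$R\le1-\sqrt{\Delta_g}<1-\Delta_g .\tag{21}$$

At double-logarithmic accuracy the value $1-\Delta_g$ of Refs. [4,6] is therefore never the limit of the jet ratios. Those derivations expand the generating function of an emitted gluon around the scale of its parent, where it radiates more.

For any cuts and coupling, $R$ is enclosed by two monotonic sequences,

$$\frac{\chi_{n+1}}{\chi_n}\;\uparrow\;R,\qquad\bar R_n\equiv\Big(\frac{n\chi_n}2\Big)^{1/n}\;\downarrow\;R .\tag{22}$$

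The first holds for the moments of any positive measure with upper edge $R$. For the second, Eq. (7) gives $\bar R_n\ge R$ and

$$\chi_{n+1}\le\frac{2R^{n+1}}{n+1}+R\Big(\chi_n-\frac{2R^n}n\Big).$$

As a function of $R$, the right side increases up to $R=\bar R_n$, where it equals $2\bar R_n^{\,n+1}/(n+1)$. Hence $\bar R_{n+1}\le\bar R_n$, and the limit is $\lim\chi_n^{1/n}=R$. By Eq. (5), $\chi_n$ follows from $\sigma_0,\dots,\sigma_n$, so a few low bins already bound $R$ from both sides.

At fixed coupling we can be explicit. Dropping the Sudakov factor in Eq. (4) leaves the lowest order of each $\chi_n$. The resulting Liouville equation is solved by

$$\chi^{(0)}=-2\ln\Big(1-\frac{uS}2\Big)\quad(\text{generalized }k_T),\qquad\chi^{(0)}=-2\ln\cos\sqrt{uS}\quad(\text{Durham}),\tag{23}$$

as substitution confirms. Here $S=aKL$ and $S=aL^2/4$, respectively.

The omitted factor lies between $e^{-S}$ and one, so $\chi^{(0)}(ue^{-S})\preceq\chi(u)\preceq\chi^{(0)}(u)$. Therefore $R=S/2+O(S^2)$ for generalized $k_T$ jets and $R=4S/\pi^2+O(S^2)$ for Durham jets. For small $S$ the value $1-\Delta_g$ is too large by factors of $2$ and $\pi^2/4$.

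For Durham jets the fixed-coupling equation can be integrated for all $S$, as is familiar from hadron multiplicities [10]. The function $\psi=\chi-S$ depends only on $t=2\kappa+\lambda$ and obeys $2\psi''=a(ue^\psi-1)$ with $\psi(0)=\psi'(0)=0$. Hence $\psi'^2=a[u(e^\psi-1)-\psi]$. By Eq. (7), $\psi(L)\to\infty$ as $u\uparrow1/R$, so $R$ is the solution of

$$2\sqrt S=\int_0^\infty\frac{d\psi}{\sqrt{(e^\psi-1)/R-\psi}} .\tag{24}$$

Equation (23) also explains the numerical observations of Ref. [7]. For generalized $k_T$ jets the lowest-order ratios are

$$\frac{R_n}{R_0}=\frac1k+\frac{1-1/k}{n+1}.$$

Their successive differences are exactly $1-1/k$ times those of a Poisson distribution. For a $q\bar q$ pair this is $7/16$, the constant left unexplained there.

For Durham jets the product formula for the cosine brings the lowest-order rates into the form of Eq. (13), with $M=k\sum_{i\ge2}[(2i-1)^2-1]^{-1}=k/4$. For a $q\bar q$ pair, Eq. (3) becomes

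$$\frac{R_n}{R_0}=\frac{9}{2\pi^2}+\frac{7}{2\pi^2}\,\frac1{n+5/9}+o(n^{-2}).$$

The fit in Ref. [7] is $0.4562+0.3333/n$. Both expressions give $0.4895$ at $n=10$ and $0.460$ at $n=80$.

## 6 Analysis: background extrapolation

The search of Refs. [1,2] counts jets above a fixed $p_T$ within a rapidity window, and radiation from the beams contributes to this count. At our accuracy an incoming parton emits gluons independently, with density $2(C_i/C_A)\,a\,dy\,d\kappa$. Each of them then showers according to Eq. (4).

A rapidity slice thus adds $4(C_i/C_A)\,w(\kappa_y,L;u)\,dy$ to $\ln G$, where $\kappa_y\le K$ is the largest allowed $\ln(p_T/p_{T,\min})$. Likewise, a softer hard parton adds a positive integral over $w$.

By Eq. (10) and the monotonicity of $w_n$ in $\kappa$, every such term has a positive spectral measure on $[0,R]$. It only increases $\omega$, so Sec. 3 applies unchanged. Equations (2) and (18) therefore hold with beam radiation included, with $k\ge1$ counting the hardest outgoing partons. We do not claim Eq. (3) in this case, because $M$ can be infinite.

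Iterating Eq. (2), two adjacent control bins $\sigma_n$ and $\sigma_{n+1}$ bound every higher bin $N$:

$$\sigma_N^{-}\le\sigma_N\le\sigma_N^{-}\prod_{i=n}^{N-1}\frac{i+k}{n+k},\qquad\sigma_N^{-}=\sigma_n\,\frac{n!}{N!}\,\big[(n+1)R_n\big]^{N-n}.\tag{25}$$

This involves no fit parameter and no value of $\alpha_s$. Table 1 shows that the staircase extrapolation lies above the entire allowed range. For a pair of gluon jets it overestimates $\sigma_6$ by at least a factor $40/21\approx1.9$.

| $N$ | lower bound, any $k$ | upper bound, $k=16/9$ | upper bound, $k=4$ | upper bound, $k=8$ |
|---|---|---|---|---|
| 4 | 0.750 | 0.949 | 0.875 | 0.825 |
| 5 | 0.450 | 0.871 | 0.700 | 0.594 |
| 6 | 0.225 | 0.781 | 0.525 | 0.387 |

*Table 1: Bounds on $\sigma_N$ from Eq. (25) with control bins $\sigma_2$ and $\sigma_3$, in units of the staircase prediction $\sigma_2R_2^{N-2}$. Upper bounds are rounded up.*

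The equivalence of inclusive and exclusive ratios used in Ref. [1] becomes an inequality. The inclusive ratio is the weighted mean

$$R_n^{\rm incl}=\frac{\sum_{i\ge n}\sigma_iR_i}{\sum_{i\ge n}\sigma_i}.$$

For $k>1$ the $R_i$ decrease strictly to $R$. Hence $R<R_n^{\rm incl}<R_n$, and the two ratios agree only asymptotically.

The upper bound refers to a fixed hard scale and a fixed color charge. The lower bound is more robust, because Eq. (12) is preserved by sums over subprocesses and over the effective mass. At our accuracy no mixture of such backgrounds can produce ratios which fall faster than Poisson, as they would just above a sufficiently sharp peak from decay jets.

## 7 Beyond double logarithms

Poisson and staircase scaling turn out to be two aspects of one distribution. The sequence $(n+1)R_n$ never decreases, and the sequence $(n+1)R_n/(n+k)$ never increases and converges to the staircase constant. The region between the two known limits is covered by the same inequalities as the limits themselves.

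These are exact properties of the coherent cascade of Eq. (4), which describes QCD at double-logarithmic accuracy. We have not included hard-collinear terms, recoil, parton density suppression or finite jet areas, and we have made no comparison with simulation or data. Parton densities are known to suppress the first ratios at the LHC [4], which can push data outside the band of Eq. (2). Energy conservation and jet areas eventually end the staircase [6], so the limit $n\to\infty$ is meant after the double-logarithmic one. An experimental analysis would have to include these corrections before treating Eq. (25) as a bound.

## Selected References

[1] T. Plehn, *New physics searches for the LHC*, arXiv:1102.5178.

[2] C. Englert, T. Plehn, P. Schichtel and S. Schumann, *Jets plus missing energy with an autofocus*, arXiv:1102.4615.

[3] S. D. Ellis, R. Kleiss and W. J. Stirling, Phys. Lett. B 154 (1985) 435.

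[4] E. Gerwick, T. Plehn, S. Schumann and P. Schichtel, *Scaling patterns for QCD jets*, arXiv:1208.3676.

[5] E. Gerwick, S. Schumann, B. Gripaios and B. Webber, *QCD jet rates with the inclusive generalized $k_t$ algorithms*, arXiv:1212.5235.

[6] E. Gerwick and P. Schichtel, *Jet properties at high-multiplicity*, arXiv:1412.1806.

[7] E. Gerwick, *Recursive prescription for logarithmic jet rate coefficients*, arXiv:1305.6319.

[8] ATLAS Collaboration, arXiv:2106.09609, Sec. 7.1.

[9] S. Catani, Yu. L. Dokshitzer, M. Olsson, G. Turnock and B. R. Webber, Phys. Lett. B 269 (1991) 432.

[10] Yu. L. Dokshitzer, V. A. Khoze, A. H. Mueller and S. I. Troyan, *Basics of Perturbative QCD*, Editions Frontières (1991); I. M. Dremin and J. W. Gary, *Hadron multiplicities*, arXiv:hep-ph/0004215.

[11] Y. Liu, M. A. Nowak and I. Zahed, arXiv:2211.05169 and arXiv:2302.01380.

[12] L. Bondesson, *Generalized Gamma Convolutions and Related Classes of Distributions and Densities*, Springer (1992).

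[13] F. G. Badía, C. Sangüesa and A. Federgruen, *Log-concavity of compound distributions with applications in operational and actuarial models*, Probab. Eng. Inform. Sci. (2021), doi:10.1017/S0269964819000329.

[14] G. Szegő, Bull. Amer. Math. Soc. 54 (1948) 401.
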